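\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{Def}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Quasinormal modes and branch points\\ of the Sachdev--Ye--Kitaev model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the retarded Green's function defined by the Schwinger--Dyson
equation of the SYK model, for any finite mixture of interactions, any
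chemical potential and any positive or infinite temperature.
When there is no quadratic coupling, we prove that it is meromorphic in the
whole frequency plane, with infinitely many poles confined to a sector, as
predicted numerically by Dodelson.
When a quadratic coupling is added, its first singularities are square-root
branch points, and it continues along every rectifiable path which avoids a
certain countable set.
In both cases the correlations decay exponentially, and we find their
late-time behaviour.
\end{abstract}

\section{Introduction}

The model of $N$ fermions with random $q$-body couplings which goes back to
Sachdev and Ye \cite{SY93} and Kitaev \cite{Kit15} has become a standard
testing ground for strongly interacting quantum systems and for holography
\cite{Sac15}, \cite{MS16}. Its appeal is that, at $N=\infty$, the two-point
function obeys a closed equation, the Schwinger--Dyson equation. For Majorana
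fermions at infinite temperature it reads
\begin{equation}\label{eqintro}
C'(t)=-a\int_0^t C(t-s)^{q-1}C(s)\,\dd s,\qquad C(0)=1,
\end{equation}
with $a>0$ and $q$ even.

The return to equilibrium is encoded in the retarded Green's function
$G(z)=-i\int_0^\infty e^{izt}C(t)\,\dd t$, or rather in its continuation from
the upper half-plane to the lower one. In theories dual to a black hole, such
functions are meromorphic and their poles are the ``quasinormal modes'',
whereas free theories produce branch cuts \cite{HK05}, \cite{DIKZ24}. Both
behaviours occur in the solvable cases of~\eqref{eqintro}. For $q=2$ one has
$G(z)=(z-\sqrt{z^2-4a})/2a$, while in the limit $q\to\infty$ one finds a power
of a hyperbolic secant for~$C$, hence an arithmetic progression of poles
for~$G$ \cite{MS16}, \cite{RSS18}.

For finite $q\ge4$, what is known comes from numerics and formal expansions.
Roberts, Stanford and Streicher \cite{RSS18} computed the leading decay rate.
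Dodelson \cite{Dod24} used two thousand Taylor coefficients of~$C$ to locate
many further modes, arranged in a ``tree''. He expected infinitely many poles
in an angular sector, and he stressed that his method could not exclude a cut.
For the model perturbed by a quadratic term \cite{GLRT18}, he predicted on the
contrary that a cut does appear \cite[\S6.2]{Dod25}. These computations have
been extended to finite temperature \cite{DGMW26}, to complex times
\cite{BCG26} and to dissipative dynamics \cite{LVZ26}. On the rigorous side,
He \cite[Lemma~2.4]{He26} proved existence and uniqueness of the solution for
the pure Majorana model, in imaginary time. We know of no earlier proof of
meromorphy, or even of exponential decay, at finite~$q$.

We settle the question of poles versus cuts here, with no small parameter:
\emph{$G$ is meromorphic in~$\C$ if and only if there is no quadratic
coupling.} We also prove that the poles are then infinitely many and lie in a
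sector, and that in the other case the continuation is obstructed by countably
many points at most. Our subject is the Schwinger--Dyson equation itself; its
derivation from the model with $N$ fermions is not discussed. The text is
organised as follows.
\begin{enumerate}[--]
\item Section~\ref{secmain} sets up the equation and states the main results,
Theorems~\ref{thmsector}--\ref{thmsheets}.
\item Section~\ref{secappli} deduces the late-time behaviour
(Theorem~\ref{thmlate}) and lists what remains open.
\item Theorem~\ref{thmsector} is proved in
Sections~\ref{secreal}--\ref{secsector}, Theorem~\ref{thmpoles} in
Section~\ref{secpoles} and Theorem~\ref{thmsheets} in Section~\ref{secsheets}.
\item An appendix collects the classical facts that we use.
\end{enumerate}

The self-energy is a convolution of at least three copies of the spectral
function, so it can always be continued a little farther than the latter. To
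exploit this gain one needs a first strip of holomorphy, and control at large
frequencies. Positivity gives regularity on the real axis, and a fixed point
argument with exponential weights then gives the strip (nonlinearity is used
in a similar way for the decay of solitary waves \cite{BL97}). At large
frequencies and on the other sheets, we deform the contour of the convolution
by sharing the displacement between the factors, in proportion to the room
available to each. This technique comes from Sauzin's work on the convolution
of resurgent functions \cite{Sau13}, \cite[\S6]{Sau15}; see also \cite{KS20}.

\section{The Schwinger--Dyson equation and its singularities}\label{secmain}

\begin{nota}
We write $z=x+iy$, $\HH=\{y>0\}$, $S_b=\{|y|<b\}$ and
$f^\sharp(z)=\overline{f(\bar z)}$. For a finite measure $m$ on~$\R$, we
denote by $\check m$ its image under $x\mapsto-x$, and we set
\[
\hat m(t)=\int e^{-ixt}\,m(\dd x),\qquad
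\mathcal Cm(z)=\int\frac{m(\dd x')}{z-x'}\quad(z\in\HH).
\]
Absolutely continuous measures are identified with their densities. The
letters $C$ and~$\kappa$ stand for positive constants which may change from
line to line.
\end{nota}

We fix an inverse temperature $\beta\in[0,\infty)$, an energy $\epsilon\in\R$
and couplings $a_0,\dots,a_K\ge0$, \emph{with $K\ge1$ and $a_K>0$}. We put
\[
c(z)=\cosh(\beta z/2),\qquad \Phi(u)=\sum_{k=1}^Ka_ku^k .
\]
With a probability measure $\rho$ on $\R$ we associate the measures
\begin{equation}\label{eqmunu}
\mu=\rho/c,\qquad
\nu=\sum_{k=1}^Ka_k\,\mu^{*(k+1)}*\check\mu^{*k},\qquad
\sigma=c\,\nu .
\end{equation}
Thus $\hat\nu=F\,\Phi(|F|^2)$, where $F=\hat\mu$. In terms of
$\rho_\pm=e^{\pm\beta x/2}\mu=(1\pm\tanh\frac{\beta x}2)\rho$, we have
\begin{equation}\label{eqsigma}
\sigma=\frac12\sum_\pm\sum_{k=1}^Ka_k\,
\rho_\pm^{*(k+1)}*\check\rho_\mp^{*k}.
\end{equation}
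The masses of $\rho_+$ and $\rho_-$ add up to~$2$, hence
$\sigma(\R)\le\Phi(1)$.

\begin{Def}
We say that $\rho$ solves the Schwinger--Dyson equation if
$G=\mathcal C\rho$ and $\Sigma=\mathcal C\sigma$ satisfy
\begin{equation}\label{eqSD}
\frac1{G(z)}=z-\epsilon-a_0G(z)-\Sigma(z),\qquad z\in\HH .
\end{equation}
\end{Def}

\begin{rem}
Here $\rho$ is the spectral function, $F$ the two-sided correlator and
$a_0G+\Sigma$ the self-energy. For $\beta>0$, let
$g(\tau)=\int\frac{e^{-x\tau}}{1+e^{-\beta x}}\rho(\dd x)$ be the
imaginary-time propagator. Then \eqref{eqmunu} says that the same transform of
$a_0\rho+\sigma$ equals
$\sum_{k\ge0}J_{2k+2}^2\,g(\tau)^{k+1}g(\beta-\tau)^k$, with
$J_{2k+2}^2=4^ka_k$. This is the equation of the complex SYK model with
chemical potential $-\epsilon$. The Majorana model corresponds to $\epsilon=0$
and $\rho$ even. If moreover $a_K$ is the only nonzero coupling, we recover
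\cite[(2.6)]{DGMW26} with $q=2K+2$, and \eqref{eqintro} when $\beta=0$.
\end{rem}

Solutions exist for all values of the parameters, and there is an even one
when $\epsilon=0$ (see the appendix). We do not need uniqueness:
\emph{from now on, $\rho$ is any solution.}

\begin{thm}\label{thmsector}
The measure $\rho$ has a real-analytic, strictly positive density. There exist
$b,\theta>0$ such that $G$ extends holomorphically to
\[
V=\{\,y>-b-\theta|x|\,\},
\]
has no zero in $V$, and satisfies $G(z)=1/z+O(|z|^{-2})$ as $z\to\infty$
in~$V$.
\end{thm}

\begin{thm}\label{thmpoles}
\begin{enumerate}[(i)]
\item If $a_0=0$, then $G$ extends meromorphically to~$\C$ and has infinitely
many poles.
\item If $a_0>0$, then there is $\Gamma\in(0,\infty)$ such that $G$ is
holomorphic in $\{y>-\Gamma\}$ and its singular points on the line
$\{y=-\Gamma\}$ form a non-empty finite set $\{\omega_1,\dots,\omega_n\}$. Near
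$\omega_j$,
\[
G(z)=f_j(z)+(z-\omega_j)^{m_j+1/2}g_j(z),
\]
where $m_j\ge0$ is an integer, $f_j$ and $g_j$ are holomorphic and
$g_j(\omega_j)\neq0$.
\end{enumerate}
\end{thm}

In case (i), Theorem~\ref{thmsector} confines the poles to a sector of opening
less than~$\pi$ around the negative imaginary axis. In particular only finitely
many lie above any horizontal line. In case (ii), $G$ is multivalued, and the
next result describes all its branches.

\begin{thm}\label{thmsheets}
There is a countable set $\Omega\subset\C$ such that $G$ can be analytically
continued along every rectifiable path which starts in~$\HH$ and
avoids~$\Omega$.
\end{thm}

\section{Application to the late-time behaviour}\label{secappli}

\subsection{Ringdown}

The real-time retarded function is $-i\hat\rho(t)$, $t>0$.

\begin{thm}\label{thmlate}
The function $\hat\rho$ decays exponentially. More precisely, as
$t\to+\infty$:
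\begin{enumerate}[(i)]
\item if $a_0=0$ and the line $\{y=-v\}$, $v>0$, contains no pole of~$G$, then
\[
\hat\rho(t)=\sum_{\IM\omega>-v}p_\omega(t)\,e^{-i\omega t}+O(e^{-vt}),
\]
where $\omega$ runs over the poles of $G$ and $p_\omega$ is a nonzero
polynomial, of degree one less than the order of~$\omega$;
\item if $a_0>0$, there are nonzero constants $d_j$ such that
\[
\hat\rho(t)=\sum_{j=1}^n\big(d_j+O(1/t)\big)\,t^{-m_j-3/2}\,e^{-i\omega_jt}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
On the real axis,
\begin{equation}\label{eqjump}
\rho=\frac{G^\sharp-G}{2\pi i}.
\end{equation}
By Theorem~\ref{thmsector}, $G^\sharp$ is holomorphic in the lower half-plane,
and the right-hand side is $O(x^{-2})$ at both ends of any horizontal strip. We
may therefore lower the contour in $\hat\rho(t)=\int e^{-izt}\rho(z)\,\dd z$.

In case (i) this gives the formula, with
$p_\omega(t)e^{-i\omega t}=\Res_{z=\omega}e^{-izt}G(z)$. In case (ii), for small
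$\eta>0$, $G$ extends to $\{y>-\Gamma-2\eta\}$ slit downwards from the
points~$\omega_j$. We lower the contour to $\{y=-\Gamma-\eta\}$, going round the
slits. The jump of $G$ at $\omega_j-iu$ is $u^{m_j+1/2}$ times an analytic
function which does not vanish at $u=0$. Integrating it against
$e^{-i\omega_jt}e^{-ut}$ gives the $j$th term, and the horizontal part of the
contour contributes $O(e^{-(\Gamma+\eta)t})$.
\end{proof}

\subsection{Remaining questions}

The expansion in Theorem~\ref{thmlate}(i) is asymptotic to every exponential
order, but we do not prove that it converges. Nor do we prove two other
numerical observations of \cite{Dod24}, namely that the number of modes above
$\{y=-v\}$ grows faster than linearly in~$v$, and that the spectral function
has complex zeros. Lemma~\ref{lemgain} below shows that the poles of~$\Sigma$
are sums of earlier poles, which makes a rapid growth plausible. To turn this
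into a proof one would have to rule out cancellations among these sums.

\section{The spectral measure on the real axis}\label{secreal}

Let $J=[-2\sqrt{a_0},2\sqrt{a_0}]$. For $u\in\C\setminus J$ we set
\[
\phi(u)=\frac2{u+\sqrt{u^2-4a_0}},
\]
with the square root which is equivalent to~$u$ at infinity. This is the Cauchy
transform of a semicircle law, or $1/u$ if $a_0=0$ (cf.\ \cite{Bia97}). It is
holomorphic, has no zero, maps $\HH$ into $-\HH$ and solves
$a_0\phi^2-u\phi+1=0$. For every $d>0$,
\begin{equation}\label{eqphi}
\phi(u)=\frac1u+O(|u|^{-3})\ \text{ at infinity},\qquad
|\phi'(u)|\le\frac{C_d}{1+|u|^2}\ \text{ if }\dist(u,J)\ge d .
\end{equation}
Put
\[
w(z)=z-\epsilon-\Sigma(z).
\]
Then $\IM w>0$ on $\HH$, and \eqref{eqSD} reads $a_0G^2-wG+1=0$. Since $G$ is
small for large~$y$, it follows that $G=\phi(w)$ on~$\HH$.

\begin{prop}\label{propreal}
The function $\hat\sigma$ is integrable. The functions $\Sigma$ and $G$ are
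bounded and continuous on $\overline\HH$, and $\IM w>0$ there. The measure
$\rho$ has a continuous positive density, which is $O(x^{-2})$, and all its
moments are finite.
\end{prop}

\begin{proof}
\textbf{(a)} We first show that $\sigma$ has an absolutely continuous part.
Taking imaginary parts in \eqref{eqSD}, we get $\IM(1/G)\ge|\IM\Sigma|$, hence
\begin{equation}\label{eqbasic}
|G|\,|\IM\Sigma|\le1\quad\text{on }\HH .
\end{equation}
Let $P_y$ be the Poisson kernel, so that $|\IM G|=\pi P_y*\rho$ and
$|\IM\Sigma|=\pi P_y*\sigma$. The product of these two functions is at
most~$1$, so it is at most its own square root. By the Cauchy--Schwarz
inequality, its integral in~$x$ is at most $\pi\sqrt{\Phi(1)}$. As $\mu\le\rho$
and $\nu\le\sigma$, Plancherel's formula gives
\[
\frac1{2\pi}\int e^{-2y|t|}\,|F|^2\Phi(|F|^2)\,\dd t
=\int(P_y*\mu)(P_y*\nu)\,\dd x\le C
\]
uniformly in $y>0$. Hence $F\in L^{2K+2}$. Since $|F|\le1$, the Fourier
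transform of $\mu^{*(K+1)}*\check\mu^{*K}$ is in~$L^2$, so this nonzero measure
has a density. Thus $\sigma_{\rm ac}\neq0$.

\medskip\noindent\textbf{(b)} Next we bound $\sigma$ from below. At almost
every $x$, the boundary values of $G$ and $\Sigma$ exist and are finite. By
\eqref{eqSD} they satisfy $G\neq0$ and
$\rho_{\rm ac}=|G|^2(a_0\rho_{\rm ac}+\sigma_{\rm ac})$. So
\begin{equation}\label{eqac}
\rho_{\rm ac}>0\quad\text{almost everywhere on }\{\sigma_{\rm ac}>0\}.
\end{equation}
By (a), there is a nonzero integrable function $g$ with $0\le g\le1$ and
$g\,\dd x\le\mu$. The non-negative function $(g*\check g)^{*K}$ is continuous,
and positive at~$0$, hence bounded below on some interval $[-\delta,\delta]$.
We have $\nu\ge a_K\,\mu*(g*\check g)^{*K}$, and
$c(x)\ge e^{-\beta\delta/2}c(x')$ for $|x-x'|\le\delta$. Therefore
\begin{equation}\label{eqlower}
\sigma\ge\kappa\,\rho([x-\delta,x+\delta])\,\dd x .
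\end{equation}
By \eqref{eqac} and \eqref{eqlower}, the support of $\rho$ contains its own
$\delta$-neighbourhood. It is thus the whole line.

\medskip\noindent\textbf{(c)} Let $I_n=[n\delta/2,(n+1)\delta/2]$, $n\in\Z$. By
\eqref{eqlower}, $\sigma\ge\kappa\rho(I_n)\,\dd x$ on the
$\delta/2$-neighbourhood of $I_n$. Hence
$|\IM\Sigma(x+iy)|\ge\kappa\rho(I_n)>0$ for $x\in I_n$ and $0<y\le\delta/2$. By
\eqref{eqbasic}, $\rho$ is absolutely continuous, with density at most
$C/\rho(I_n)$ on~$I_n$. Consequently
\[
\int\rho^{3/2}\,\dd x\le C\sum_n\rho(I_n)^{1/2}
\le C\Big(\sum_n(1+n^2)\rho(I_n)\Big)^{1/2}<\infty ,
\]
because $\rho$ has finite variance, by (A2). By the Hausdorff--Young
inequality, the bounded functions $F_\pm=\hat\rho_\pm$ are in~$L^3$. Now
\eqref{eqsigma} says that
\begin{equation}\label{eqPsi}
\hat\sigma=\Psi(F_+,F_-),\qquad
\Psi(u_+,u_-)=\tfrac12\sum_\pm u_\pm\Phi(u_\pm\overline{u_\mp}),
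\end{equation}
and all the monomials of $\Psi$ have degree at least~$3$. So
$\hat\sigma\in L^1$.

\medskip\noindent\textbf{(d)} It follows that
$\Sigma(z)=-i\int_0^\infty e^{izt}\hat\sigma(t)\,\dd t$ is bounded and
continuous on~$\overline\HH$. On the real axis $\IM w=\pi\sigma$, which is
positive by (b). Hence $G=\phi(w)$ is bounded and continuous on
$\overline\HH$, and $\rho=-\frac1\pi\IM\phi(w)>0$. For large $|x|$,
\eqref{eqphi} yields
\[
\rho(x)=\tfrac1{2\pi}|\phi(\bar w)-\phi(w)|\le Cx^{-2}\sigma(x).
\]
If $\rho$ has a finite absolute moment of order~$n$, then so has $\sigma$, by
\eqref{eqsigma}, and then $\rho$ has one of order $n+2$.
\end{proof}

\section{Holomorphy in a strip}\label{secstrip}

\begin{prop}\label{propstrip}
There is $b\in(0,\frac13]$, with $3\beta b\le1$, such that $\Sigma$ extends to
a bounded holomorphic function on $\{y>-3b\}$, on which $w$ stays at a positive
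distance from~$J$. Moreover $\rho$ extends holomorphically to $S_{3b}$, and
$|\rho(z)|\le C/(1+x^2)$ there.
\end{prop}

\begin{proof}
We shall exhibit the tail of $\hat\sigma$ as the fixed point of a contraction
which preserves exponential decay. Let $s$ be the restriction of $\hat\sigma$
to $(0,\infty)$, and let
$\mathcal Lf(z)=-i\int_0^\infty e^{izt}f(t)\,\dd t$, so that
$\Sigma=\mathcal Ls$. By Proposition~\ref{propreal}, $F_\pm\in L^2$, and there
is $d\in(0,1]$ with $\dist(w,J)\ge4d$ on $\overline\HH$.

Let $r\in(0,d]$, to be fixed below. Choose $T>0$ and then $\alpha\in(0,1]$ so
that
\[
\|s\|_{L^1(T,\infty)}\le r,\qquad\|F_\pm\|_{L^2(T,\infty)}\le r,\qquad
\beta\alpha\le1,\qquad\alpha+(e^{\alpha T}-1)\|s\|_1\le d .
\]
\emph{In this proof the constants $C$ do not depend on $r$, $T$, $\alpha$.}
Write $s=s_0+s_1$, with $s_0$ supported in $(0,T]$ and $s_1$ in $(T,\infty)$.
Consider the subsets
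\[
B=\{f:\|f\|_1\le r\}\ \supset\ B'=\{f:\|e^{\alpha t}f\|_1\le r\}
\]
of $L^1(T,\infty)$. For $f\in B$ put $w_f=z-\epsilon-\mathcal L(s_0+f)$.

\medskip\noindent\textbf{(a)} For $f\in B$ we have $|w_f-w|\le2d$ on
$\overline\HH$. So we can define $G_f=\phi(w_f)$ on $\overline\HH$, and
$\rho_f=(G_f^\sharp-G_f)/2\pi i$ on~$\R$. Since $|w_f-z|\le C$, \eqref{eqphi}
gives, for $f,g\in B$,
\[
|\rho_f(x)|\le\frac C{1+x^2},\qquad
|\rho_f(x)-\rho_g(x)|\le\frac{C\|f-g\|_1}{1+x^2}.
\]
Let $F_f=(F_{f,+},F_{f,-})$ be the pair of Fourier transforms of
$(1\pm\tanh\frac{\beta x}2)\rho_f$. Then
\[
\|F_f\|_\infty\le C,\qquad
\|F_f-F_g\|_\infty+\|F_f-F_g\|_2\le C\|f-g\|_1 .
\]
Taking $g=s_1$, for which $F_g=(F_+,F_-)$, we get
$\|F_f\|_{L^2(T,\infty)}\le Cr$.

Let $\mathcal Tf$ be the restriction of $\Psi(F_f)$ to $(T,\infty)$. By
\eqref{eqPsi}, $\mathcal Ts_1=s_1$. On bounded sets we have
$|\Psi(u)-\Psi(u')|\le C(|u|^2+|u'|^2)|u-u'|$, whence
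\begin{equation}\label{eqcontr}
\|\mathcal Tf-\mathcal Tg\|_1\le Cr^2\|f-g\|_1,\qquad f,g\in B .
\end{equation}

\medskip\noindent\textbf{(b)} Let $f\in B'$. Then $w_f$ is holomorphic for
$y>-\alpha$ and continuous for $y\ge-\alpha$. For $-\alpha\le y\le0$,
\[
|w_f(x+iy)-w(x)|\le\alpha+(e^{\alpha T}-1)\|s\|_1+2r\le3d .
\]
Thus $\dist(w_f,J)\ge d$ and $|w_f-z|\le C$ on $\{y\ge-\alpha\}$. By
\eqref{eqphi}, $\rho_f$ extends holomorphically to $S_\alpha$ and continuously
to its closure, with $|\rho_f|\le C/(1+x^2)$. Also $|\tanh(\beta z/2)|\le C$ on
this strip. Lowering the contour to $\{y=-\alpha\}$, we obtain
$|F_f(t)|\le Ce^{-\alpha t}$ for $t>0$. Since $|\Psi(u)|\le C|u|^3$ on bounded
sets,
\begin{equation}\label{eqself}
\|e^{\alpha t}\mathcal Tf\|_1\le C\|F_f\|_{L^2(T,\infty)}^2\le Cr^2 .
\end{equation}

\medskip\noindent\textbf{(c)} Fix $r$ so small that $Cr\le\frac12$ for the
constants of \eqref{eqcontr} and \eqref{eqself}. The iterates $\mathcal T^n0$
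stay in $B'$ and converge to $s_1$ in~$L^1$. By Fatou's lemma, $s_1\in B'$. We
conclude by applying (b) to $f=s_1$, with $b=\alpha/3$.
\end{proof}

\section{Convolution in a sector}\label{secsector}

\begin{nota}
For $\theta\in(0,1]$ and $h\in[b,\infty]$, we set
\[
m_h(x)=\min(h,\,b+\theta|x|),\qquad D_h=\{|y|<m_h(x)\},\qquad D=D_\infty .
\]
For $f$ holomorphic in $D_h$, we set
$|f|_h=\sup_{D_h}(1+x^2)\,c(x)\,|f(x+iy)|$.
\end{nota}

The function $\check f(z)=f(-z)$ has the same norm as~$f$.

\begin{lem}\label{lemconv}
If $|f|_h$ and $|g|_h$ are finite, then $f*g$ extends holomorphically to
$D_{h+b}$, and $|f*g|_{h+b}\le8\pi\,|f|_h\,|g|_h$.
\end{lem}

\begin{proof}
It suffices to treat finite~$h$. Write $m=m_h$, let $z=x+iy\in D_{h+b}$, and put
$N(u)=m(u)+m(x-u)$ for $u\in\R$. If one of the two terms equals~$h$, then
$N(u)\ge h+b$; otherwise $N(u)\ge b+\theta|x|$. So $N(u)\ge m_{h+b}(x)>|y|$.
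Consider the contour
\[
\zeta(u)=u+iy\,\frac{m(u)}{N(u)},\qquad\text{for which}\quad
z-\zeta(u)=x-u+iy\,\frac{m(x-u)}{N(u)} .
\]
Both points lie in $D_h$, at a distance from its boundary which is bounded
below uniformly in~$u$. As $m$ is $\theta$-Lipschitz,
$|\zeta'(u)-1|\le\theta|y|/N(u)\le1$ almost everywhere.

Let $I(z)=\int f(\zeta)g(z-\zeta)\,\dd\zeta$ along this contour. For real $z$
it equals $f*g(z)$. If $z'$ is close to $z$, then $z'-\zeta(u)\in D_h$ for
all~$u$. Moreover, each vertical line meets
$\{\zeta\in D_h:z'-\zeta\in D_h\}$ in an interval. By Cauchy's theorem, $I(z')$
can be computed on the contour attached to~$z$, so $I$ is holomorphic. The
bound follows from $|\zeta'|\le2$, from $c(x)\le2c(u)c(x-u)$ and from
\[
\int\frac{\dd u}{(1+u^2)(1+(x-u)^2)}=\frac{2\pi}{4+x^2}. \qedhere
\]
\end{proof}

We shall repeatedly use the identity
\begin{equation}\label{eqplemelj}
\Sigma=\Sigma^\sharp-2\pi i\,\sigma ,
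\end{equation}
which holds on $\R$. Since $\Sigma^\sharp$ is holomorphic and bounded in the
lower half-plane, it continues $\Sigma$ downwards as far as $\sigma$ is known.

\begin{prop}\label{propsector}
If $\theta$ is small enough, then $\mu$ extends holomorphically to~$D$, with
$|\mu|_\infty<\infty$. Moreover $\Sigma$ extends to a bounded holomorphic
function on $V=\HH\cup D$, on which $w$ stays at a positive distance from~$J$.
\end{prop}

\begin{proof}
We have $|c(z)|\ge c(x)\cos(\beta y/2)$. By Proposition~\ref{propstrip},
\[
M=\sup_{S_{2b}}\,(1+x^2)\,c(x)\,|\mu(z)|<\infty .
\]
Put $M'=\sum_{k\ge1}a_k(8\pi)^{2k}M^{2k+1}$ and
$M''=|\epsilon|+\|s\|_1+2\pi M'$. Let $X$ be a large number, which will depend
on these constants but not on $\theta$ or~$h$, and take $\theta=b/(X+1)$.

We prove by induction that $|\mu|_h\le M$ for $h=b,2b,3b,\dots$ This is clear
for $h=b$. Assume it for~$h$. By Lemma~\ref{lemconv}, $|\nu|_{h+b}\le M'$. As
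$|c(z)|\le c(x)$, we get $|\sigma|\le M'/(1+x^2)$ on $D_{h+b}$. By
\eqref{eqplemelj}, $w$ and $w^\sharp$ extend to $D_{h+b}$, where
\[
|w-z|\le M'',\qquad|w^\sharp-z|\le M'',\qquad w-w^\sharp=2\pi i\sigma .
\]
If $X$ is large and $|x|>X$, every point $u$ of the segment $[w,w^\sharp]$ has
$|\RE u|\ge|x|/2\ge2\sqrt{a_0}+1$. Hence the formula
$\rho=(\phi(w^\sharp)-\phi(w))/2\pi i$ continues $\rho$ to
$D_{h+b}\cap\{|x|>X\}$, and \eqref{eqphi} gives $|\rho|\le Cx^{-2}|\sigma|$
there, with $C$ depending only on $a_0$. For large $X$ we also have
$|c(z)|\ge c(x)/2$ when $|x|>X$, so that
\[
(1+x^2)\,c(x)\,|\mu(z)|\le2CM'X^{-2}\le M .
\]
On the other hand, $D\cap\{|x|<X+1\}$ is contained in $S_{2b}$, where the bound
holds by the definition of~$M$. This completes the induction. The statements
on $\Sigma$ and $w$ have been obtained along the way for $|x|>X$, and they
follow from Proposition~\ref{propstrip} on the rest of~$V$.
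\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsector}]
The assertions on $\rho$ are in Propositions~\ref{propreal}
and~\ref{propstrip}. By Proposition~\ref{propsector}, $G=\phi(w)$ is
holomorphic and zero-free in~$V$, and $w=z+O(1)$ there. It remains to apply
\eqref{eqphi}.
\end{proof}

\section{Poles and first branch points}\label{secpoles}

Suppose that $G$ extends meromorphically to $\{y>-Y\}$, with
$3b\le Y\le\infty$. Then $\mu=(G^\sharp-G)/2\pi ic$ is meromorphic in
$\{-Y<y\le0\}$. Let $\Lambda$ be the set of its poles in this region. Each of
them is a pole of $G$ or a zero of~$c$, and none lies in $D\cup S_{3b}$.

Let $v\in(b,Y)$ be such that the line $\{y=-v\}$ does not meet~$\Lambda$. Only
finitely many points of $\Lambda$ lie above it. Lowering the contour, we get,
for $t\ge0$,
\begin{equation}\label{eqE}
F(t)=E(t)+\int_{\R-iv}e^{-izt}\mu(z)\,\dd z,\qquad
E(t)=-2\pi i\sum_{\substack{\lambda\in\Lambda\\ \IM\lambda>-v}}
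\Res_{z=\lambda}e^{-izt}\mu(z).
\end{equation}
The function $E$ is a finite linear combination of terms $t^je^{-i\lambda t}$.
So there is $A\ge1$ such that
\begin{equation}\label{eqA}
|F(t)|+|E(t)|\le Ae^{-bt},\qquad|F(t)-E(t)|\le Ae^{-vt},\qquad t\ge0 .
\end{equation}

\begin{lem}\label{lemgain}
Under these assumptions, $\nu$ extends meromorphically to $\{-Y-2b<y\le0\}$,
and $\Sigma$ to $\{y>-Y-2b\}$. Their poles in these regions are among the sums
\begin{equation}\label{eqsums}
\lambda_1+\dots+\lambda_{k+1}-\bar\lambda_{k+2}-\dots-\bar\lambda_{2k+1},
\qquad1\le k\le K,\quad\lambda_j\in\Lambda .
\end{equation}
\end{lem}

\begin{proof}
The polynomial $u\,\Phi(|u|^2)$ has no monomial of degree less than~$3$. By
\eqref{eqA}, the function $R=\hat\nu-E\,\Phi(|E|^2)$ satisfies
$|R(t)|\le CA^{2K+1}e^{-(v+2b)t}$ for $t\ge0$. For real $z$,
\begin{equation}\label{eqnu}
2\pi\nu(z)=\int_{-\infty}^0e^{izt}\hat\nu\,\dd t
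+\int_0^\infty e^{izt}R\,\dd t
+\int_0^\infty e^{izt}E\,\Phi(|E|^2)\,\dd t .
\end{equation}
The first term is holomorphic and bounded for $y\le0$. The second is
holomorphic for $y>-v-2b$. The third is a rational function with poles among
the points \eqref{eqsums}, because
\[
\int_0^\infty e^{izt}\,t^je^{-i\lambda t}\,\dd t
=j!\,\Big(\frac i{z-\lambda}\Big)^{j+1}.
\]
Let $v$ tend to $Y$, and use \eqref{eqplemelj} with $\sigma=c\nu$.
\end{proof}

This lemma will give the continuation. The existence of singularities comes
from the next statement, which holds for every $a_0\ge0$.

\begin{prop}\label{propinfinite}
The function $G$ does not extend to a meromorphic function on~$\C$ with only
finitely many poles.
\end{prop}

\begin{proof}
Suppose that it does. We shall show that $G$ is rational. Then $\rho$ is a
nonzero rational function by \eqref{eqjump}, which is impossible since all its
moments are finite.

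\medskip\noindent\textbf{(a)} \emph{Factorisation.} The orders of the poles of
$\mu$ are bounded. The poles of $G$, the zeros of $c$ and the sums
\eqref{eqsums} all lie in a set $Z$ which is a finite union of cosets of
$\frac{2\pi i}\beta\Z$, or a finite set if $\beta=0$. By \eqref{eqnu}, the poles
of $\Sigma$ lie in $Z$ and have bounded order. Since $1/G=w-a_0G$, a zero of
$G$ is a pole of $\Sigma$ of the same order. So $G$ has $O(r)$ zeros in
$\{|z|\le r\}$, and we can write
\[
G=\frac\Pi P\,e^h ,
\]
where $\Pi$ is the canonical product of (A3), $P$ is a polynomial whose zeros
are the poles of~$G$, and $h$ is entire.

Choose $\delta\in(0,b/4)$ with the following two properties. Distinct points of
$Z$ are at least $3\delta$ apart. Every interval of length $b/4$ contains a
\emph{good} number~$v$, meaning that the line $\{y=-v\}$ is at distance at least
$2\delta$ from~$Z$. At distance at least $\delta$ from the zeros and poles
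of~$G$, we have
\begin{equation}\label{eqPi}
\big|\log|\Pi/P|\big|\le C(1+|z|)^{3/2}.
\end{equation}

Let $W=\{y\ge-\theta|x|/2\}$. Its $b/2$-neighbourhood lies in~$V$. By
Theorem~\ref{thmsector} and \eqref{eqPi}, $|\RE h|\le C(1+|z|)^{3/2}$ on the
$b/4$-neighbourhood of~$W$. The same bound follows for $|h'|$ on~$W$, and
integration along rays gives
\begin{equation}\label{eqhW}
|h(z)|\le C(1+|z|)^3,\qquad z\in W .
\end{equation}
Let $\Delta_v$ be the closed triangle with vertices $0$ and
$\pm2v/\theta-iv$, so that $\{y\ge-v\}\subset W\cup\Delta_v$. Put
\[
H(v)=v^3+\max_{\Delta_v}|h| .
\]
In (b) and (c), $v$ is large and the constants do not depend on it.

\medskip\noindent\textbf{(b)} \emph{A one-sided bound farther down.} At the
points of $\{-v\le y\le0\}$ whose distance to $Z$ is at least~$\delta$, we have
$|\mu|\le e^{CH(v)}$. Indeed, in $\Delta_v$ this follows from \eqref{eqPi} and
from $|c|\ge\kappa$, and the other points belong to~$D$.

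Choose a good $v'\in[v-b/4,v]$ and apply \eqref{eqE} with $v'$. Computing the
residues on circles of radius $\delta$, we see that $E$ is a sum of $O(v)$
terms $t^je^{-i\lambda t}$, with $j$ bounded, $\IM\lambda\le-3b$ and
coefficients at most $e^{CH(v)}$. The integral of $|\mu|$ over $\R-iv'$ is also
at most $e^{CH(v)}$, since $|\mu|\le M/(1+x^2)$ outside $\Delta_v$. Thus
\eqref{eqA} holds for $v'$ with $A=e^{CH(v)}$.

Choose a good $v''\in[v+b,v+5b/4]$. Then $v''\le v'+3b/2$, and each of the three
terms of \eqref{eqnu} is at most $e^{CH(v)}$ on $\{y=-v''\}$. On the base of
$\Delta_{v''}$ we have $|c|\le e^{Cv}$, hence $|w|\le e^{CH(v)}$ by
\eqref{eqplemelj}. As $1/G$ is a root of $u^2-wu+a_0=0$, we have
$|1/G|\le|w|+\sqrt{a_0}$. With \eqref{eqPi}, this gives
\[
-\RE h\le CH(v)
\]
on the base of $\Delta_{v''}$. The same holds on the other two sides by
\eqref{eqhW}, hence in all of $\Delta_{v''}$ by the maximum principle.

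\medskip\noindent\textbf{(c)} \emph{Growth of $h$.} The closed disc with centre
$iv^3$ and radius $v^3+v+b$ lies in $W\cup\Delta_{v''}$. By (b) and
\eqref{eqhW}, $-\RE h\le Cv^6H(v)$ on this disc, and $|h|\le Cv^9$ at its
centre. On $\Delta_{v+b/2}$ we have $|x|\le Cv$, hence
$|z-iv^3|\le v^3+v+b/2+O(1/v)$. So this triangle lies in the concentric disc of
radius $v^3+v+3b/4$. The Borel--Carath\'eodory inequality (A4) for $-h$ yields
\[
H(v+b/2)\le Cv^9H(v).
\]
Therefore $\log H(v)=O(v\log v)$, and the entire function $h$ has order at
most~$1$.

\medskip\noindent\textbf{(d)} \emph{Conclusion.} The complement of $W$ is a
sector of opening less than~$\pi$. By \eqref{eqhW} and (A5), $h$ is a
polynomial. Its degree is at most~$1$, because
$|\RE h|\le C(1+|z|)^{3/2}$ on~$\HH$. Hence $PG=\Pi e^h$ is entire of order at
most~$1$. It is polynomially bounded on~$W$, so it is a polynomial, again
by~(A5).
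\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpoles}]
(i) Here $G=1/w$. By Lemma~\ref{lemgain}, if $G$ is meromorphic for $y>-Y$, then
it is meromorphic for $y>-Y-2b$. Starting from $Y=3b$, we reach the whole
plane. The poles are infinitely many by Proposition~\ref{propinfinite}.

(ii) Let $\Gamma\ge3b$ be the supremum of the numbers $Y$ such that $G$ extends
holomorphically to $\{y>-Y\}$. It is finite by Proposition~\ref{propinfinite}.
Apply Lemma~\ref{lemgain} with $Y=\Gamma$. If $\beta=0$, then $\Lambda$ is
empty. If $\beta>0$, then $\Lambda$ consists of simple poles located at odd
multiples of $i\pi/\beta$. In that case $E$, and with it $E\,\Phi(|E|^2)$, is a
linear combination of exponentials $e^{-n\pi t/\beta}$ with $n$ odd. So $\nu$
has at most simple poles, located at zeros of~$c$, and $\sigma=c\nu$ has none.
In both cases $w$ is holomorphic for $y>-\Gamma-2b$.

The function $w^2-4a_0$ has finitely many zeros in $\{-\Gamma-b\le y\le0\}$,
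since $w=z+O(1)$ in~$V$. On $\{y>-\Gamma\}$ it has the holomorphic square root
$w-2a_0G$, so its zeros there have even order. If it had no zero of odd order
on $\{y=-\Gamma\}$, this square root, and hence $G$, would extend to a larger
half-plane. So it has such zeros $\omega_1,\dots,\omega_n$, of orders $2m_j+1$.
The formula $G=(w-\sqrt{w^2-4a_0})/2a_0$ shows that they are the only singular
points on the line, and gives the local form of~$G$.
\end{proof}

\section{Deformation of the contour on the other sheets}\label{secsheets}

A path of continuation may now go up and down, so we replace the induction on
the depth by an induction on the length. Rectifiable paths are given Lipschitz
parametrisations.

\begin{Def}
Let $f$ be holomorphic near $\R$ and let $L>0$. We call $f$
\emph{$L$-continuable} if there is a countable set $\Omega_f$ such that $f$ can
be continued along every Lipschitz path $\gamma\colon[0,1]\to\C$ of length less
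than~$L$ with $\gamma(0)\in\R$ and $\gamma((0,1])\cap\Omega_f=\emptyset$.
\end{Def}

This property is preserved by sums, products and $f\mapsto\check f$.

Let $X_f$ be the Riemann surface of~$f$, made of all the germs obtained from it
by analytic continuation. It is second countable, by the Poincar\'e--Volterra
theorem. For $p\in X_f$, let $\pi(p)\in\C$ be the base point of~$p$, and let
$\eta_f(p)$ be the minimum of $1$ and the radius of convergence of~$p$. For
$|\xi|<\eta_f(p)$, re-expanding $p$ at $\pi(p)+\xi$ gives a germ which we denote
by $p+\xi$. We have $|\eta_f(p+\xi)-\eta_f(p)|\le|\xi|$.

\begin{lem}\label{lemend}
Let $f$ be $L$-continuable, and let $\gamma$ be a Lipschitz path of length less
than~$L$ with $\gamma(0)\in\R$ and $\gamma(1)\notin\Omega_f$. If $f$ can be
continued along $\gamma|_{[0,t]}$ for every $t<1$, then it can be continued
along~$\gamma$.
\end{lem}

\begin{proof}
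Let $p(t)\in X_f$ be the germ reached at time $t<1$. The function
\[
\chi(t)=\min\Big\{t,\ 1-t,\ \inf_{0\le t'<1}\big(\eta_f(p(t'))+|t-t'|\big)\Big\}
\]
is $1$-Lipschitz, positive on $(0,1)$, and vanishes at $0$ and~$1$. For
$\omega\in\Omega_f$, the path $\gamma_\xi=\gamma+\xi\chi$ meets $\omega$ at a
time in $(0,1)$ only if $\xi$ is in the range of the locally Lipschitz function
$(\omega-\gamma)/\chi$. This range has zero area. So there is $\xi\in\C$,
$|\xi|<1$, such that $\gamma_\xi$ has length less than~$L$ and avoids
$\Omega_f$ for $t>0$.

The function $f$ can be continued along $\gamma_\xi$, and the germ reached at
time $t<1$ is $p(t)+\xi\chi(t)$. For $t$ close to~$1$, this is a germ of a fixed
function, holomorphic in a disc centred at $\gamma(1)$. That disc contains the
segment $[\gamma(t),\gamma_\xi(t)]$, so $p(t)$ is a germ of the same function.
\end{proof}

\begin{lem}\label{lemflow}
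Let $f_1,f_2$ be holomorphic in $D$, with $|f_1|_\infty,|f_2|_\infty<\infty$. If
both are $L$-continuable, then $f_1*f_2$ is $(L+b)$-continuable.
\end{lem}

\begin{proof}
Write $X_j,\eta_j,\Omega_j$ for $X_{f_j},\eta_{f_j},\Omega_{f_j}$. Let
$\gamma\colon[0,\ell]\to\C$ be parametrised by arc length, with $\ell<L+b$,
$\gamma(0)\in\R$ and $\gamma(t)\notin\Omega_1+\Omega_2$ for $t>0$. The formula
\begin{equation}\label{eqstart}
f_1*f_2(x+iy)=\int f_1(u+iy/2)\,f_2(x-u+iy/2)\,\dd u
\end{equation}
continues $f_1*f_2$ to $S_{2b}$, so we may assume that $\ell\ge2b$. Choose
$t_0\in(0,2b)$ with $\ell-t_0/2<L$, and write $\gamma(t_0)=x_0+iy_0$. Note that
$|y_0|\le t_0$.

\medskip\noindent\textbf{(a)} For $u\in\R$, let $\zeta_1(t_0,u)$ be the germ of
$f_1$ at $u+iy_0/2$, and $\zeta_2(t_0,u)$ that of $f_2$ at $x_0-u+iy_0/2$. We
let this pair evolve in $X_1\times X_2$ according to
\begin{equation}\label{eqflow}
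\frac{\dd}{\dd t}\,\pi(\zeta_j)
=\frac{\eta_j(\zeta_j)}{\eta_1(\zeta_1)+\eta_2(\zeta_2)}\,\gamma'(t),
\qquad j=1,2 .
\end{equation}
This is the two-factor case of the vector field of \cite[\S6]{Sau15}, with
radii of convergence in place of distances to a fixed closed discrete set. It
is bounded, measurable in~$t$ and locally Lipschitz in $(\zeta_1,\zeta_2)$, so
local solutions exist and are unique. They satisfy
$\pi(\zeta_1)+\pi(\zeta_2)=\gamma(t)$, and each component moves with speed at
most~$1$.

\medskip\noindent\textbf{(b)} The solutions exist on all of $[t_0,\ell]$.
Indeed, suppose that one of them is defined on $[t_0,t_*)$, with $t_*\le\ell$.
Then $\pi(\zeta_j)$ has a limit $e_j$ at~$t_*$, and
$e_1+e_2=\gamma(t_*)\notin\Omega_1+\Omega_2$. Say $e_1\notin\Omega_1$, the other
case being symmetric. The vertical segment from $u$ to $u+iy_0/2$, followed by
the trajectory of $\pi(\zeta_1)$, has length at most $t_0/2+\ell-t_0<L$. By
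Lemma~\ref{lemend}, $\zeta_1$ converges in~$X_1$. Hence
$\eta_1(\zeta_1)\ge\kappa$ on $[t_0,t_*)$.

Now \eqref{eqflow} gives
$|\frac\dd{\dd t}\eta_2(\zeta_2)|\le\eta_2(\zeta_2)/\kappa$ almost everywhere.
By Gronwall's lemma, $\eta_2(\zeta_2)$ is bounded away from~$0$ as well. Since
$\pi(\zeta_2)$ has finite length, $\zeta_2$ converges in~$X_2$. The solution
thus extends to $t_*$, and beyond it if $t_*<\ell$.

\medskip\noindent\textbf{(c)} The maps $\zeta_j(t,u)$ are locally Lipschitz on
$[t_0,\ell]\times\R$. For large $|u|$, the discs of radius $\ell+2$ around the
two initial points lie in~$D$. Then $\zeta_j(t,u)$ remains a germ of the branch
$f_j|_D$, we have $\eta_1=\eta_2=1$, and both points are simply translated by
$(\gamma(t)-\gamma(t_0))/2$. By compactness, there is therefore $\delta>0$ such
that $\eta_j(\zeta_j(t,u))\ge\delta$ for all $j,t,u$.

For $|z-\gamma(t)|<\delta/2$, the path
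\[
u\in\R\mapsto\big(\zeta_1(t,u),\ \zeta_2(t,u)+(z-\gamma(t))\big)
\]
lies in the complex curve
$\{(p_1,p_2)\in X_1\times X_2:\pi(p_1)+\pi(p_2)=z\}$. Let $I_t(z)$ be the
integral along this path of the holomorphic $1$-form
$f_1(p_1)f_2(p_2)\,\dd\pi(p_1)$. The integrand is $O(u^{-4})$ uniformly in~$z$,
so $I_t$ is holomorphic. By \eqref{eqstart}, $I_{t_0}=f_1*f_2$ near
$\gamma(t_0)$.

When $z$ is fixed and $t$ varies in a small interval, these paths form a
homotopy in the same complex curve, whose ends move by a bounded amount in a
region where the form tends to~$0$. By Cauchy's theorem, $I_t(z)$ is locally
independent of~$t$. The family $(I_t)$ is thus the continuation of $f_1*f_2$
along~$\gamma$.
\end{proof}

\begin{lem}\label{lemcauchy}
If $\sigma$ is $L$-continuable, then so are $\Sigma$ and $\Sigma^\sharp$.
\end{lem}

\begin{proof}
Consider the paths which start on $\R$ and avoid $\Omega_\sigma$ for $t>0$. We
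show by induction on~$n$ that both functions continue along those of length
less than $\min(L,nb)$. This is clear for $n=1$. Let $\gamma$ have length less
than $\min(L,(n+1)b)$. We treat $\Sigma$; the case of $\Sigma^\sharp$ is
symmetric.

If $\gamma$ stays in $\{y>-b\}$, there is nothing to prove. Otherwise, let $t_1$
be the first time at which it reaches $\{y=-b\}$, and $t_0$ the last time before
$t_1$ at which it is real. At time $t_0$ we still have the initial branch
of~$\Sigma$. By \eqref{eqplemelj}, it suffices to continue $\sigma$ and
$\Sigma^\sharp$ along $\gamma|_{[t_0,1]}$. For $\sigma$ this is the assumption.
The function $\Sigma^\sharp$ is holomorphic along this path until its next
return to~$\R$, if there is one. What then remains of $\gamma$ has length less
than $\min(L,nb)$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsheets}]
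The function $\mu$ is $b$-continuable, being holomorphic in~$S_b$. Suppose that
it is $L$-continuable. By Lemmas~\ref{lemconv} and~\ref{lemflow}, applied
repeatedly, $\nu$ is $(L+b)$-continuable. So are $\sigma=c\nu$ and, by
Lemma~\ref{lemcauchy}, $w$ and $w^\sharp$.

The function $w^2-4a_0$ is not identically zero, so it has countably many zeros
on~$X_w$. Along a path on which $w$ continues and which avoids the base points
of these zeros, the root $G$ of $a_0G^2-wG+1=0$ continues as well. Hence $G$ is
$(L+b)$-continuable, and the same holds for~$G^\sharp$. Adding the zeros of $c$
to the exceptional set, we see that $\mu=(G^\sharp-G)/2\pi ic$ is
$(L+b)$-continuable.

By induction, $G$ is $nb$-continuable for every~$n$. Let $\Omega$ be the union
of the corresponding exceptional sets. A rectifiable path which starts in~$\HH$
and avoids $\Omega$ either stays in~$\HH$, or is covered by what precedes from
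the first time it meets~$\R$.
\end{proof}

\appendix
\section{Appendix: Cauchy transforms and entire functions}

\subsection*{Cauchy transforms and existence of solutions}

\noindent(A1) For a finite positive measure $m$, one has
$\IM\mathcal Cm(x+iy)=-\pi(P_y*m)(x)$. By Fatou's theorem, $\mathcal Cm(x+i0)$
exists and is finite for almost every~$x$, with imaginary part
$-\pi m_{\rm ac}(x)$.

\medskip\noindent(A2) For a finite positive measure $\tau$, the function
$1/(z-\epsilon-\mathcal C\tau(z))$ is the Cauchy transform of a probability
measure with mean $\epsilon$ and variance $\tau(\R)$ \cite[\S2]{Maa92}.

\medskip
Let $\mathcal K$ be the set of probability measures with
$\int(x-\epsilon)^2\rho(\dd x)\le a_0+\Phi(1)$. It is convex and weakly compact.
To $\rho\in\mathcal K$ we associate the measure given by (A2) for
$\tau=a_0\rho+\sigma$, which is again in~$\mathcal K$. This map is weakly
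continuous, by \eqref{eqsigma} and because weak convergence in $\mathcal K$
amounts to pointwise convergence of Cauchy transforms. By the
Schauder--Tychonoff theorem it has a fixed point, which solves \eqref{eqSD}. If
$\epsilon=0$, the same argument applies to the even measures of~$\mathcal K$.

\subsection*{Growth of entire functions}

These facts can be found in \cite[Ch.~V and VIII]{Tit39}.

\medskip\noindent(A3) Suppose that a sequence of nonzero numbers $\zeta_n$ has
$O(r)$ terms in $\{|z|\le r\}$. Then
$\Pi(z)=\prod(1-z/\zeta_n)e^{z/\zeta_n}$ is entire of order at most~$1$, and
$|\log|\Pi(z)||\le C_\delta(1+|z|)^{3/2}$ at distance at least $\delta$ from
the~$\zeta_n$. Indeed, for large $|z|$, the factors with $|\zeta_n|\le2|z|$
contribute $O(|z|\log|z|)$ and the others $O(|z|)$.

\medskip\noindent(A4) (Borel--Carath\'eodory.) If $f$ is holomorphic on
$\{|z-z_0|\le r_2\}$ and $\RE f\le A$ there, then for $|z-z_0|\le r_1<r_2$,
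\[
|f(z)|\le\frac{2r_1}{r_2-r_1}\,A+\frac{r_2+r_1}{r_2-r_1}\,|f(z_0)| .
\]

\medskip\noindent(A5) (Phragm\'en--Lindel\"of and Liouville.) An entire function
of order at most~$1$ which is polynomially bounded outside an open sector of
opening less than~$\pi$ is a polynomial.

\begin{thebibliography}{DGMW26}

\bibitem[Bia97]{Bia97} P.~Biane, On the free convolution with a semi-circular
distribution, \emph{Indiana Univ. Math. J.} 46 (1997), 705--718.

\bibitem[BL97]{BL97} J.~L.~Bona, Y.~A.~Li, Decay and analyticity of solitary
waves, \emph{J. Math. Pures Appl.} 76 (1997), 377--430.

\bibitem[BCG+26]{BCG26} I.~Buri\'c, C.-M.~Chang, I.~Gusev, E.~Helfenberger,
A.~Parnachev, M.~Rangamani, Thermal two-point functions in SYK and complex-time
singularities, arXiv:2607.05258.

\bibitem[Dod24]{Dod24} M.~Dodelson, Ringdown in the SYK model,
arXiv:2408.05790.

\bibitem[Dod25]{Dod25} M.~Dodelson, Black holes from chaos, arXiv:2501.06170.

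\bibitem[DGMW26]{DGMW26} M.~Dodelson, O.~Gupta, M.~Mezei, D.~Wang, On the
temperature dependence of quasinormal modes in SYK and holography,
arXiv:2606.22679.

\bibitem[DIKZ24]{DIKZ24} M.~Dodelson, C.~Iossa, R.~Karlsson, A.~Zhiboedov, A
thermal product formula, \emph{JHEP} 01 (2024), 036.

\bibitem[GLRT18]{GLRT18} A.~M.~Garc\'ia-Garc\'ia, B.~Loureiro,
A.~Romero-Berm\'udez, M.~Tezuka, Chaotic-integrable transition in the
Sachdev--Ye--Kitaev model, \emph{Phys. Rev. Lett.} 120 (2018), 241603.

\bibitem[HK05]{HK05} S.~A.~Hartnoll, S.~P.~Kumar, AdS black holes and thermal
Yang--Mills correlators, \emph{JHEP} 12 (2005), 036.

\bibitem[He26]{He26} Y.~He, Free energy and spectral edge of the SYK model,
arXiv:2607.18998.

\bibitem[KS20]{KS20} S.~Kamimoto, D.~Sauzin, Iterated convolutions and endless
Riemann surfaces, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 20 (2020),
177--215.

\bibitem[Kit15]{Kit15} A.~Kitaev, A simple model of quantum holography, talks
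at KITP, 2015.

\bibitem[LVZ26]{LVZ26} X.~Liu, J.~J.~M.~Verbaarschot, J.-P.~Zheng, Chaos and
quasi-normal modes of the Lindblad SYK model, arXiv:2612.44980.

\bibitem[Maa92]{Maa92} H.~Maassen, Addition of freely independent random
variables, \emph{J. Funct. Anal.} 106 (1992), 409--438.

\bibitem[MS16]{MS16} J.~Maldacena, D.~Stanford, Remarks on the
Sachdev--Ye--Kitaev model, \emph{Phys. Rev. D} 94 (2016), 106002.

\bibitem[RSS18]{RSS18} D.~A.~Roberts, D.~Stanford, A.~Streicher, Operator
growth in the SYK model, \emph{JHEP} 06 (2018), 122.

\bibitem[Sac15]{Sac15} S.~Sachdev, Bekenstein--Hawking entropy and strange
metals, \emph{Phys. Rev. X} 5 (2015), 041025.

\bibitem[SY93]{SY93} S.~Sachdev, J.~Ye, Gapless spin-fluid ground state in a
random quantum Heisenberg magnet, \emph{Phys. Rev. Lett.} 70 (1993),
3339--3342.

\bibitem[Sau13]{Sau13} D.~Sauzin, On the stability under convolution of
resurgent functions, \emph{Funkcial. Ekvac.} 56 (2013), 397--413.

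\bibitem[Sau15]{Sau15} D.~Sauzin, Nonlinear analysis with resurgent functions,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 48 (2015), 667--702;
arXiv:1212.4477.

\bibitem[Tit39]{Tit39} E.~C.~Titchmarsh, \emph{The theory of functions}, 2nd
ed., Oxford University Press, 1939.

\end{thebibliography}

\end{document}
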